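\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian beams and the energy inequality]
{Convergence of Gaussian beam superpositions for the acoustic wave equation
from the energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpositions of Gaussian beams approximate high frequency solutions of the
acoustic wave equation even where caustics form. Liu and Ralston proved that
for beams of order $k$ in dimension $n$ the error in the energy norm is
$O(\ep^{\frac k2+\frac{1-n}4})$. Liu, Runborg and Tanushev improved this to
$O(\ep^{k/2})$ by estimating an oscillatory integral operator. We give a short
proof of both results that needs no information on how different beams
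overlap. The energy inequality carries the estimate back to the initial time,
where it reduces to computing moments of a Gaussian. Since the odd moments
vanish, the proof gives the sharp rate $\ep^{\lceil k/2\rceil}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the acoustic wave equation
\begin{equation}\label{pp}
Pu:=\partial_t^2u-c(y)^2\Delta u=0,\qquad (t,y)\in[0,T]\times\R^n,
\end{equation}
with a smooth positive speed $c$, and with data of wave length $0<\ep\le1$,
\begin{equation}\label{ini}
(u,\partial_tu)(0,y)=\big(A_{\rm in}(y,\ep),B_{\rm in}(y,\ep)\big)
e^{iS_{\rm in}(y)/\ep}.
\end{equation}
The phase $S_{\rm in}$ is real and smooth. The functions $A_{\rm in}$ and
$B_{\rm in}$ are smooth, are supported in a fixed compact set $K$, and have
asymptotic expansions in $C^1$ with smooth coefficients,
$$
A_{\rm in}\sim\sum_{l\ge0}\ep^lA^{(l)}_{\rm in},\qquad
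\ep B_{\rm in}\sim\sum_{l\ge0}\ep^lB^{(l-1)}_{\rm in}.
$$
This is the setting of Liu and Ralston \cite{LR}. Two conditions are used
there implicitly, and we assume them too. First, $\nabla S_{\rm in}\ne0$ on
$K$. Second, signals do not reach infinity by time $T$, so that the rays exist
and $u$ has compact support; this is automatic when $c$ is bounded. Errors are
measured in the norm
$$
\|e\|_E^2=\ep^2\int_{\R^n}\big(c^{-2}|\partial_te|^2+|\nabla e|^2\big)\,dy,
$$
and $\lesssim$ denotes an inequality up to a constant independent of $\ep$ and
of $t\in[0,T]$.

Let $u^\ep$ be the superposition of Gaussian beams of order $k\geq1$
associated with \eqref{ini}. The main theorem of \cite{LR} (Theorem 7.2 there)
is the estimate
\begin{equation}\label{old}
\|(u^\ep-u)(t)\|_E\lesssim\ep^{\frac k2+\frac{1-n}4}.
\end{equation}
This article has two aims:
\begin{itemize}
\item[i)] to prove \eqref{old} using only Taylor's formula, a linear ordinary
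differential equation and the energy inequality;
\item[ii)] to obtain from the same proof the stronger estimate
\end{itemize}
\begin{equation}\label{new}
\|(u^\ep-u)(t)\|_E\lesssim\ep^{\lceil k/2\rceil}.
\end{equation}

The difficulty lies in bounding the $L^2$ norm of $Pu^\ep$, an integral over
beams which may pile up at a caustic. In \cite{LR} this is done with Schur's
lemma and a local change of variables in the ray map, while the initial error
is taken from Tanushev \cite{Tan}. Liu, Runborg and Tanushev \cite{LRT13}
reached the rate $\ep^{k/2}$ by estimating the interaction of each pair of
beams. Their proof uses a non-squeezing lemma for the flow, bounds on the
difference of two phases, a splitting into caustic and non-caustic regions,
and non-stationary phase; a concise version is in \cite[Section 3]{LRY}. The
rate \eqref{new} was conjectured in \cite{LRT13} on numerical evidence. It is
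known in the maximum norm away from caustics \cite{LRT16}. Zheng \cite{Zh}
proved it in $L^2$ for the Schr\"odinger equation with $k=1$, and it is noted
in \cite{LRY} that his method applies to the wave equation as well. We know of
no earlier proof of \eqref{new} for general odd $k$.

Our argument never compares two beams. A superposition observed at a time $s$
is, to leading order, the scaled velocity $\ep\partial_tv(s)$ of an
approximate solution $v$, which one finds by solving a linear equation
backward along each ray. The energy of $v$ is nearly conserved, so it can be
measured at $t=0$, where there is no caustic. The errors made in this step are
again superpositions, with amplitudes smaller by a factor $\sqrt\ep$. Hence
any bound improves itself, and one may start from the trivial bound.

Several ingredients are borrowed. Propagating polynomial multiples of a
Gaussian by a finite linear system is familiar from Hagedorn's wave packets
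\cite{Hag}. Section 4 is essentially Tanushev's computation, combined with the
cancellation of odd terms observed by Motamed and Runborg \cite{MR}. A rough
bound is refined by passing to more accurate beams in \cite{LRT16}, and energy
conservation is used to move errors from one time to another in
\cite[Section 2]{LRY}. What we add is the backward induction of
Lemma~\ref{key}. The only result on beams that we quote is their existence,
which is needed to define $u^\ep$.

The paper is arranged as follows. Section 2 recalls the beams and computes the
action of $P$ on a polynomial amplitude. Section 3 contains the superposition
and the energy inequality. The initial error is treated in Section 4, and
\eqref{new} is proved in Section 5. An example in Section 6 shows that the
exponent is sharp.

\section{The Gaussian beam Ansatz}

Fix one of the Hamiltonians $H(x,p)=\pm c(x)|p|$. For $z$ near $K$ let
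$(x,p)(t,z)$ solve
$$
\dot x=H_p,\qquad \dot p=-H_x,\qquad (x,p)(0,z)=(z,\nabla S_{\rm in}(z)).
$$
Along this ray $H$ has the constant nonzero value
$\pm c(z)|\nabla S_{\rm in}(z)|$. Put
$$
\eta=y-x(t,z),\qquad r=|\eta|+\sqrt\ep .
$$
We regard functions of $(t,y,z)$ also as functions of $(t,\eta,z)$. A dot
denotes the time derivative at fixed $\eta$, and $\partial_t$ the one at fixed
$y$. Thus $\partial_ta=\dot a-\dot x\cdot\nabla a$.

A beam has width $\sqrt\ep$, so we give the monomial $\ep^l\eta^\alpha$ the
{\it weight} $2l+|\alpha|$. The monomials of weight $m$, with $l\geq0$, span a
finite dimensional space $W_m$. If $a$ is a polynomial in $\ep$ with smooth
coefficients, let $[a]_m(t,z)\in W_m$ be the part of weight $m$ of its Taylor
series at $\eta=0$. We write
$$
a=O_m\quad\text{if}\quad [a]_j=0\ \text{ for all } j<m.
$$
By Taylor's formula this means that $|a|\lesssim r^m$ on compact sets. Weights
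add under multiplication. The dot preserves $O_m$, while $\nabla$ and
$\partial_t$ lower the weight by at most one.

For a phase $\Phi$, with $\Phi_t=\partial_t\Phi$, differentiation gives
\begin{equation}\label{conj}
\ep^2P\big(ae^{i\Phi/\ep}\big)=(\cP a)\,e^{i\Phi/\ep},\qquad
\cP a=-Ga+2i\ep La+\ep^2Pa,
\end{equation}
where
$$
G=\Phi_t^2-c^2\nabla\Phi\cdot\nabla\Phi,\qquad
L=\Phi_t\partial_t-c^2\nabla\Phi\cdot\nabla+\tfrac12P\Phi .
$$
A {\it Gaussian beam of order $k$} is a function $\rho(\eta)Ae^{i\Phi/\ep}$
with
$$
\Phi=S_{\rm in}(z)+p\cdot\eta+\tfrac12\eta\cdot M\eta+\cdots,\qquad
A=\sum_{0\le 2l<k}\ep^lA_l .
$$
Here $\Phi$ and $A_l$ are polynomials in $\eta$, of degrees at most $k+1$ and
$k-1-2l$, which satisfy the eikonal and transport equations
\begin{equation}\label{beam}
G=O_{k+2},\qquad 2iLA_l+PA_{l-1}=O_{k-2l}\qquad(A_{-1}=0).
\end{equation}
Writing $T^z_j$ for the Taylor polynomial of degree $j$ at $z$, and fixing
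$\beta>0$, one takes the initial phase
\begin{equation}\label{phi0}
\Phi|_{t=0}=T^z_{k+1}[S_{\rm in}](y)+\tfrac{i\beta}2|y-z|^2.
\end{equation}
The following facts are classical \cite{Ral}; see also
\cite[Sections 3.1 and 4.1]{LRT16}. The conditions \eqref{beam} amount to a
Riccati equation for $M$, linear equations for the higher coefficients of
$\Phi$, and a homogeneous linear system for the coefficients of $A$. The
solutions exist on $[0,T]$ and are smooth in $(t,z)$, and ${\rm Im}\,M$ stays
positive definite. The cutoff $\rho$ is any function in $C_0^\infty(\R^n)$,
equal to $1$ near $0$, such that for some $\delta>0$ and both signs
\begin{equation}\label{im}
{\rm Im}\,\Phi\ge\delta|\eta|^2\qquad
(\eta\in{\rm supp}\,\rho,\ z\in K,\ 0\le t\le T).
\end{equation}

The cutoff does not affect Taylor series at $\eta=0$. With $A_l=0$ for
$2l\ge k$ we have $\cP A=-GA+\sum_{l\geq0}\ep^{l+1}(2iLA_l+PA_{l-1})$, so
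\eqref{beam} gives
\begin{equation}\label{res}
\cP(\rho A)=O_{k+2}.
\end{equation}
We shall also attach other polynomials to the same phase.

\begin{lem}\label{ode}
For each $m\geq0$ there is a linear map $N_m(t,z)$ of $W_m$ into itself,
smooth in $(t,z)$, such that for every smooth $W_m$-valued function $Q(t,z)$
$$
\cP(\rho Q)=\ep\big(-2iH\dot Q+N_mQ\big)+O_{m+3}.
$$
\end{lem}

\begin{proof}
At $\eta=0$ we have $\Phi_t=-p\cdot H_p=-H$. Hence the vector
$V=\Phi_t\dot x+c^2\nabla\Phi$ equals $-HH_p+c^2p=0$ there, that is, $V=O_1$.
Since $G=O_3$, we find
\begin{align*}
GQ&=O_{m+3},\\
LQ&=\Phi_t\dot Q-V\cdot\nabla Q+\tfrac12(P\Phi)Q\\
  &=-H\dot Q-[V]_1\cdot\nabla Q+\tfrac12[P\Phi]_0Q+O_{m+1},\\
\ep PQ&=\ep\big((\dot x\cdot\nabla)^2-c(x)^2\Delta\big)Q+O_{m+1}.
\end{align*}
By \eqref{conj} the lemma holds with
$$
N_mQ=-2i[V]_1\cdot\nabla Q+i[P\Phi]_0Q
+\ep\big((\dot x\cdot\nabla)^2-c(x)^2\Delta\big)Q,
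$$
each term of which lies in $W_m$.
\end{proof}

\section{Recovery of the wave field by superposition}

By an {\it amplitude} we mean a polynomial in $\ep$ whose coefficients are
smooth in $(t,\eta,z)$ and vanish unless $z\in K$ and
$\eta\in{\rm supp}\,\rho$. For an amplitude $a$ we set
$$
I[a](t,y)=Z\int_K a\,e^{i\Phi/\ep}\,dz,\qquad
Z=\Big(\frac{\beta}{2\pi\ep}\Big)^{n/2}.
$$
All these functions are supported in one compact set, on which $c$ and $1/c$
are bounded. They satisfy
\begin{equation}\label{diff}
\begin{gathered}
\ep\partial_tI[a]=I[i\Phi_ta+\ep\partial_ta],\qquad
\ep\nabla I[a]=I[ia\nabla\Phi+\ep\nabla a],\\
\ep^2PI[a]=I[\cP a].
\end{gathered}
\end{equation}
With superscripts marking the sign of $H$, the superposition of order $k$ is
\begin{equation}\label{sup}
u^\ep=I^+[\rho A^+]+I^-[\rho A^-].
\end{equation}
In \cite{LR} each term is written as an integral against $\delta(w^\pm)\,dX$
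over a moving domain in phase space, where $w^\pm$ is
$p-\nabla S_{\rm in}(x)$ transported by the Hamiltonian flow. The flow
preserves volume, so pulling that integral back to $t=0$ and integrating out
the momentum gives \eqref{sup}.

It remains to fix $A^\pm$ at $t=0$. Let
$$
\kappa=\lceil k/2\rceil,\qquad
f=\sum_{l<\kappa}\ep^lA^{(l)}_{\rm in}(y),\qquad
g=\sum_{l<\kappa}\ep^lB^{(l-1)}_{\rm in}(y).
$$
In view of \eqref{diff}, consistency with \eqref{ini} means that at $t=0$
\begin{equation}\label{match}
A^++A^-=f+O_k,\qquad
\sum_\pm\big(i\Phi^\pm_tA^\pm+\ep\partial_tA^\pm\big)=g+O_k .
\end{equation}
At $\eta=0$, where $\Phi^\pm_t=\mp c|\nabla S_{\rm in}|$, this is the
recursion displayed in \cite[(7.3)]{LR}; the higher Taylor coefficients are
written out in \cite[Section 3.2]{LRT16}. For $j<k$ the terms of weight $j$ in
\eqref{match} prescribe the sum and the difference of $[A^+]_j$ and $[A^-]_j$
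in terms of the data, the parts of lower weight, and the time derivatives of
those parts, which are known from \eqref{beam}. This determines $A^\pm$, and
$A^\pm=0$ for $z\notin K$.

\begin{lem}\label{energy}
If $v$ is smooth and compactly supported in $[0,T]\times\R^n$, then for
$0\le s\le T$
$$
\|v(s)\|_E\le\|v(0)\|_E+\ep\int_0^s\|c^{-1}Pv(t)\|_{L^2}\,dt .
$$
\end{lem}

\begin{proof}
Integration by parts gives
$$
\frac12\frac d{dt}\|v\|_E^2
=\ep^2\,{\rm Re}\int c^{-2}\,\overline{\partial_tv}\,Pv\,dy
\le\ep\|v\|_E\|c^{-1}Pv\|_{L^2},
$$
and the claim follows by integrating in $t$.
\end{proof}

\section{Control of the error at the initial time}

At $t=0$ we have $\eta=y-z$. In this section the independent variables are
$(y,\eta)$, and Taylor series in $\eta$ are taken at fixed $y$. This does not
change the meaning of $O_m$. By \eqref{phi0}, for either sign,
$$
\Phi=S_{\rm in}(y)+R(y,\eta)+\tfrac{i\beta}2|\eta|^2,
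$$
where $R$ is real and smooth on $\R^{2n}$, and $R=O_{k+2}$. Therefore
\begin{equation}\label{J}
I[a](0,y)=e^{iS_{\rm in}(y)/\ep}J[a](y),\qquad
J[a]=\int a\,e^{iR/\ep}\,d\mu(\eta),
\end{equation}
with the probability measure $d\mu=Ze^{-\beta|\eta|^2/(2\ep)}d\eta$.
Rescaling $\eta$ by $\sqrt\ep$ shows that
\begin{equation}\label{mom}
\int r^m\,d\mu\lesssim\ep^{m/2},\qquad
\Big|\int Q\,d\mu\Big|\lesssim\ep^{\lceil m/2\rceil}\quad(Q\in W_m).
\end{equation}
For the second bound note that if $m$ is odd, then $Q$ is odd in $\eta$ and
its integral is zero.

\begin{lem}\label{zero}
Let $a(y,\eta,\ep)$ and $h(y,\ep)$ be polynomials in $\ep$ with coefficients
in $C_0^\infty(\R^{2n})$ and $C_0^\infty(\R^n)$, respectively.
\begin{itemize}
\item[i)] If $a=O_m$, then $\|J[a]\|_{L^2}\lesssim\ep^{\lceil m/2\rceil}$.
\item[ii)] If $a=h+O_k$, then $\|J[a]-h\|_{L^2}\lesssim\ep^{\kappa}$.
\end{itemize}
\end{lem}

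\begin{proof}
Only a compact set of $y$ is involved, so it suffices to prove pointwise
bounds there.

i) Since $R$ is real and $R=O_3$, we have for all $\eta$
$$
\big|ae^{iR/\ep}-[a]_m\big|\le\big|a-[a]_m\big|+\frac{|aR|}\ep
\lesssim r^{m+1}+\frac{r^{m+3}}\ep .
$$
By \eqref{mom}, $|J[a]|\lesssim\ep^{\lceil m/2\rceil}+\ep^{(m+1)/2}
\lesssim\ep^{\lceil m/2\rceil}$.

ii) Part i) applies to $a-\rho h=O_k$, and $J[\rho h]=hJ[\rho]$. So we need
only estimate $J[\rho]-1$. We have
\begin{align*}
\Big|\rho e^{iR/\ep}-1-\frac i\ep[R]_{k+2}\Big|
&\le|\rho-1|+\frac{|\rho R-[R]_{k+2}|}\ep+\frac{|\rho|R^2}{\ep^2}\\
&\lesssim\frac{r^{k+3}}\ep+\frac{r^{2k+4}}{\ep^2}.
\end{align*}
By \eqref{mom},
$|J[\rho]-1|\lesssim\ep^\kappa+\ep^{(k+1)/2}+\ep^k\lesssim\ep^\kappa$.
\end{proof}

\begin{lem}\label{init}
We have $\|(u^\ep-u)(0)\|_E\lesssim\ep^\kappa$.
\end{lem}

\begin{proof}
Up to errors $O(\ep^\kappa)$ in $L^2$, the data \eqref{ini} give
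$$
\ep\partial_tu(0)=e^{iS_{\rm in}/\ep}g,\qquad
\ep\nabla u(0)=e^{iS_{\rm in}/\ep}\big(if\nabla S_{\rm in}+\ep\nabla f\big).
$$
By \eqref{diff}, \eqref{match} and \eqref{J},
$$
\ep\partial_tu^\ep(0)=e^{iS_{\rm in}/\ep}J[b],\qquad
u^\ep(0)=e^{iS_{\rm in}/\ep}J[a],
$$
with $b=g+O_k$ and $a=f+O_k$. Let $D$ be the gradient in $y$ at fixed $\eta$.
Then
$$
\ep\nabla u^\ep(0)
=e^{iS_{\rm in}/\ep}J\big[ia(\nabla S_{\rm in}+DR)+\ep Da\big].
$$
Since $D$ preserves each $O_m$, the expression in square brackets equals
$if\nabla S_{\rm in}+\ep\nabla f+O_k$. Now apply Lemma \ref{zero}\,ii) to this
expression and to $b$.
\end{proof}

\section{Propagation of the error}

We now show that the bound in Lemma \ref{zero}\,i) persists at later times.

\begin{lem}\label{key}
For either sign of $H$, every $m\ge0$ and every amplitude $a=O_m$,
$$
\|I[a](t)\|_{L^2}\lesssim\ep^{\lceil m/2\rceil},\qquad 0\le t\le T.
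$$
\end{lem}

\begin{proof}
Call a family of amplitudes bounded if the degree in $\ep$ and each derivative
of the coefficients are bounded over the family. The constant in
Lemma~\ref{zero}\,i) comes from Taylor's formula, so it is uniform on such
families. We prove by induction on $j=-n,\dots,1$ that
\begin{equation}\label{ind}
\|I[a](t)\|_{L^2}\lesssim\ep^{\lceil m/2\rceil}+\ep^{(m+j)/2}
\quad\text{for every $m\geq0$ and every $a=O_m$},
\end{equation}
uniformly on bounded families. The case $j=1$ is the lemma.

By \eqref{im},
$|ae^{i\Phi/\ep}|\lesssim r^me^{-\delta|\eta|^2/\ep}\lesssim\ep^{m/2}$. Since
$Z\lesssim\ep^{-n/2}$ and the supports are bounded, \eqref{ind} holds for
$j=-n$.

Assume \eqref{ind} for some $j$. Given $a=O_m$ and $s\in[0,T]$, solve on
$[0,T]$ the linear equation in $W_m$
\begin{equation}\label{back}
2iH\dot Q=N_mQ,\qquad -iHQ(s,z)=[a]_m(s,z).
\end{equation}
The solution vanishes for $z\notin K$, so $q=\rho Q$ is an amplitude. We have
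$q=O_m$, and $\cP q=O_{m+3}$ by Lemma \ref{ode}. Since $\Phi_t+H=O_1$, we also
have
$$
b:=\big(a-\rho[a]_m\big)-i(\Phi_t+H)q-\ep\partial_tq=O_{m+1}.
$$
The fundamental matrix of \eqref{back} is smooth in $(t,s,z)$. Hence $q$,
$\cP q$ and $b$ stay in bounded families when $s$ ranges over $[0,T]$ and $a$
over a bounded family.

Put $v=I[q]$. At $t=s$ the second equation in \eqref{back} gives
$a=i\Phi_tq+\ep\partial_tq+b$, so by \eqref{diff}
$$
I[a](s)=\ep\partial_tv(s)+I[b](s).
$$
Applying Lemma \ref{energy} to $v$, and using $\ep^2Pv=I[\cP q]$, we obtain
$$
\|I[a](s)\|_{L^2}\lesssim\|v(0)\|_E
+\ep^{-1}\sup_{0\le t\le T}\|I[\cP q](t)\|_{L^2}+\|I[b](s)\|_{L^2}.
$$
By \eqref{diff}, $\ep\partial_tv$ and $\ep\nabla v$ are superpositions with
amplitudes $O_m$. So the first term on the right is
$O(\ep^{\lceil m/2\rceil})$ by Lemma \ref{zero}\,i). By \eqref{ind}, with
$m+3$ and $m+1$ in place of $m$, each of the other two terms is
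$$
O\big(\ep^{\lceil(m+1)/2\rceil}+\ep^{(m+j+1)/2}\big).
$$
This proves \eqref{ind} for $j+1$.
\end{proof}

The convergence theorem follows at once.

\begin{thm}\label{main}
Let $n,k\ge1$ and $T>0$. Let $u$ solve \eqref{pp}, \eqref{ini} under the
assumptions of Section 1, and let $u^\ep$ be the superposition \eqref{sup} of
beams of order $k$ with the initial values \eqref{phi0}, \eqref{match}. There
is a constant $C$ such that for $0<\ep\le1$ and $0\le t\le T$
$$
\|Pu^\ep(t)\|_{L^2}\le C\ep^{\lceil k/2\rceil-1}
$$
and
$$
\|(u^\ep-u)(t)\|_E\le C\ep^{\lceil k/2\rceil}\le C\ep^{\frac k2+\frac{1-n}4}.
$$
\end{thm}

\begin{proof}
By \eqref{diff} and \eqref{res}, $\ep^2Pu^\ep$ is a sum of two superpositions
with amplitudes $O_{k+2}$. Lemma \ref{key} bounds its $L^2$ norm by
$C\ep^{\kappa+1}$, which is the first estimate. The second follows from the
first, Lemma \ref{init}, and Lemma \ref{energy} applied to $u^\ep-u$.
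\end{proof}

\section{An example}

Let $n=1$, $c=1$, $S_{\rm in}(y)=y$, $B_{\rm in}=0$ and $A_{\rm in}=F(y)$,
where $0\ne F\in C_0^\infty(\R)$. Then $R=0$, and
$A^++A^-=T^{y-\eta}_{k-1}[F](y)$ at $t=0$. Taylor's formula gives
\begin{align*}
F(y)-T^{y-\eta}_{k-1}[F](y)
&=\int_0^\eta\frac{\sigma^{k-1}}{(k-1)!}F^{(k)}(y-\sigma)\,d\sigma\\
&=\frac{\eta^k}{k!}F^{(k)}(y)-\frac{k\,\eta^{k+1}}{(k+1)!}F^{(k+1)}(y)
+O(|\eta|^{k+2}),
\end{align*}
and the same holds with $F'$ in place of $F$. The first even power of $\eta$
here is $\eta^{2\kappa}$. Integrating against $\rho\,d\mu$ we find, with a
constant $\gamma\ne0$,
$$
\ep\partial_y(u-u^\ep)(0)=\gamma\,\ep^\kappa F^{(2\kappa)}e^{iy/\ep}
+o(\ep^\kappa)\quad\text{in }L^2 .
$$
So the exponent $\lceil k/2\rceil$ in \eqref{new} cannot be raised for any
$k$.

\medskip
\noindent{\bf Remarks}
\begin{itemize}
\item For $k=1$ the cutoff is omitted in \cite[Theorem 5.3]{LR}. In that case
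\eqref{im} holds for all $\eta$, so omitting $\rho$ changes the first
derivatives of $u^\ep$ by $O(e^{-\delta'(1+|y|^2)/\ep})$ for some $\delta'>0$.
Thus \eqref{new} remains true for small $\ep$ provided $1/c\le Ce^{C|y|^2}$.
Some such condition is needed for beams without cutoff to have finite energy.

\item In \eqref{match} one cannot replace $\Phi_t^\pm$ by
$\mp c|\nabla S_{\rm in}|$ away from $\eta=0$. For $n=2$, $c=1$ and
$S_{\rm in}=y_1$ we have, at $t=0$,
$$
\Phi_t^\pm=\mp\big(1+i\beta\eta_1-\tfrac12\beta^2\eta_2^2\big)+O_3 .
$$
For every $k\ge3$ the replacement would leave the error
$-\frac12\beta\ep B^{(-1)}_{\rm in}e^{iy_1/\ep}+O(\ep^2)$ in
$\ep\partial_tu^\ep(0)$, which is too large even for \eqref{old}. This is why
the recursion in \cite{LR} has to be understood in the form \eqref{match}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Hag} G.~A. Hagedorn,
{\it Semiclassical quantum mechanics IV: large order asymptotics and more
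general states in more than one dimension},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 42} (1985), 363--374.

\bibitem{LR} H. Liu and J. Ralston,
{\it Recovery of high frequency wave fields for the acoustic wave equation},
Multiscale Model. Simul. {\bf 8} (2009), 428--444. Numbering refers to the
arXiv version of June 2009.

\bibitem{LRY} H. Liu, J. Ralston and P. Yin,
{\it General superpositions of Gaussian beams and propagation errors},
Math. Comp. {\bf 89} (2020), 675--697.

\bibitem{LRT13} H. Liu, O. Runborg and N.~M. Tanushev,
{\it Error estimates for Gaussian beam superpositions},
Math. Comp. {\bf 82} (2013), 919--952.

\bibitem{LRT16} H. Liu, O. Runborg and N.~M. Tanushev,
{\it Sobolev and max norm error estimates for Gaussian beam superpositions},
Commun. Math. Sci. {\bf 14} (2016), 2037--2072.

\bibitem{MR} M. Motamed and O. Runborg,
{\it Taylor expansion and discretization errors in Gaussian beam
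superposition}, Wave Motion {\bf 47} (2010), 421--439.

\bibitem{Ral} J. Ralston,
{\it Gaussian beams and the propagation of singularities},
in Studies in Partial Differential Equations, MAA Stud. Math. {\bf 23} (1982),
206--248.

\bibitem{Tan} N.~M. Tanushev,
{\it Superpositions and higher order Gaussian beams},
Commun. Math. Sci. {\bf 6} (2008), 449--475.

\bibitem{Zh} C. Zheng,
{\it Optimal error estimates for first-order Gaussian beam approximations to
the Schr\"odinger equation},
SIAM J. Numer. Anal. {\bf 52} (2014), 2905--2930.

\end{thebibliography}

\end{document}
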